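\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}

\title{Optimal $\eps$-Kernels for Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $\eps$-kernel of a point set approximates its width in every direction, and hence its width, diameter, smallest enclosing cylinder, and many other extent measures. Small $\eps$-kernels can be maintained as points arrive in a stream. Much less is known when old points expire: the sliding-window algorithms of Chan and Sadjad handle the diameter in any fixed dimension, but the width only in the plane. We determine the storage needed for $\eps$-kernels of sliding windows in $\real^d$ for every constant $d \geq 2$.

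We give a deterministic algorithm that, for any $\eps \in (0,1)$, maintains an $\eps$-kernel of every suffix of a stream simultaneously. For points in $\{1,\ldots,U\}^d$, it stores $O(\eps^{-(d+1)/2}\log U)$ points, regardless of the lengths of the window and the stream. It processes $n$ points in $O(n\eps^{-(d-1)/2} + \eps^{-d}\log U)$ time. For real coordinates, a ratio of volumes takes the place of $U$.

We also prove a matching lower bound. If $U$ and the window length $N$ are not too small, every randomized algorithm that approximates the width, the diameter, or the smallest enclosing radius of the window within a factor $1\pm\eps$ needs $\Omega(\eps^{-(d+1)/2}\log U\log N)$ bits.
\end{abstract}

\section{Introduction}

A device that monitors a stream of positions or measurements is often asked about the recent past only. How far apart are the positions reported in the last hour? Do the latest readings lie close to a line or a plane? These questions concern the \emph{extent} of the recent points. The \emph{sliding-window model}~\cite{DGIM02} asks for the answers on the last $N$ points, using far less storage than the window itself occupies. The difficulty is that a point deep inside the convex hull may become extreme once older points have expired.

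A single kind of summary serves many extent measures. For a finite set $X \subset \real^d$ and a vector $u$, let $w(X,u) = \max_{x,y \in X}\ip{x-y}{u}$. The \emph{width} and the \emph{diameter} of $X$ are the minimum and the maximum of $w(X,u)$ over unit vectors $u$. The \emph{radius} of $X$ is that of its smallest enclosing ball. A subset $Q \subseteq X$ is an \emph{$\eps$-kernel} of $X$ if $w(Q,u) \geq (1-\eps)\,w(X,u)$ for all $u$~\cite{AHV04}. The error is relative in every direction, including those in which $X$ is very thin.

Let $p_1,p_2,\ldots$ be a stream in $\real^d$, and let $P[s,t] = \{p_s,\ldots,p_t\}$. The index of a point is its \emph{timestamp}. Points with different timestamps are regarded as different even if their locations coincide. We study the problem of maintaining, at every time $n$, a \emph{suffix $\eps$-kernel}: a set $Q \subseteq P[1,n]$ such that $Q \cap P[t,n]$ is an $\eps$-kernel of $P[t,n]$ for every $t \leq n$. Such a set serves all windows at once, whether they are specified by a number of points or by a duration.

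Already in $\real$, the storage must depend on the numerical range of the input~\cite{FKZ05,CS06}. We measure this range by the \emph{volume ratio} $R$. It is the smallest number at least 2 such that, for every $j \in [d]$, any two $j$-dimensional hulls of the form $\conv(P[s,t])$ have $j$-dimensional volumes within a factor $R$ of each other. Here $[k] = \{1,\ldots,k\}$. A $j$-simplex with integer vertices has volume at least $1/j!$, so $\log R = O(\log U)$ for streams in $[U]^d$ with $U \geq 2$. Throughout, $d \geq 2$ is fixed and hidden constants depend on $d$ only. Storage and time are counted in the real RAM model unless bits are mentioned.

\subsection{Related works}

\noindent {\bf Static and insertion-only kernels.} Agarwal, Har-Peled, and Varadarajan~\cite{AHV04} introduced $\eps$-kernels. Their worst-case size is $\Theta(\eps^{-(d-1)/2})$, and constructions of this size~\cite{C06} build on the polytope approximations of Dudley~\cite{D74} and of Bronshteyn and Ivanov~\cite{BI75}. When points never expire, Chan~\cite{C06} obtained a storage bound that depends on $\eps$ only. The bound was improved to $O(\eps^{-1/2})$ in $\real^2$ by Agarwal and Yu~\cite{AY07} and to $O(\eps^{-(d-1)/2}\log\frac{1}{\eps})$ in $\real^d$ by Zarrabi-Zadeh~\cite{Z11}.

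\vspace{5pt}

\noindent {\bf Streams with deletions.} For points in a grid, there are randomized algorithms for the planar width~\cite{AN12} and for $\eps$-kernels in $\real^d$~\cite{C16} that support deletions. They must be given the coordinates of each deleted point. A sliding window does not supply these coordinates when a point expires.

\vspace{5pt}

\noindent {\bf Extent in sliding windows.} Feigenbaum, Kannan, and Zhang~\cite{FKZ05} initiated the study of the diameter. For points on a line with spread $\Delta$ (the ratio of the largest to the smallest nonzero distance), they proved a lower bound of $\Omega(\eps^{-1}\log\Delta\log N)$ bits for large $N$. Chan and Sadjad~\cite{CS06} approximated the diameter within a factor $1+\eps$ by storing $O(\eps^{-1}\log\Delta)$ points in $\real$, which is optimal, and $O(\eps^{-(d+1)/2}\log\frac{\Delta}{\eps})$ points in $\real^d$. They also treated the width in $\real^2$. Their work leaves open the width, and therefore $\eps$-kernels, for $d \geq 3$. We are not aware of a matching lower bound for any of these problems for $d \geq 2$.

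\vspace{5pt}

\noindent {\bf General frameworks.} A smooth histogram~\cite{BO07} runs an insertion-only algorithm on several suffixes, one for each change of the answer by a factor $1+\eps$. Directional widths can undergo $\Omega(\eps^{-(d+1)/2}\log U)$ such changes (Section~\ref{sec:lower}). Allotting a kernel to each gives a bound no better than $O(\eps^{-d}\log U)$. Merge-and-reduce schemes for sliding windows~\cite{BDM20,WZZ23} use about $\log N$ levels, each with accuracy $\eps/\log N$, so they lose a power of $\log N$.

\subsection{Our results}

\noindent {\bf Kernels for all windows.} We maintain a suffix $\eps$-kernel deterministically in $O(\eps^{-(d+1)/2}\log R)$ working storage (Theorem~\ref{thm:main}). The first $n$ points are processed in $O(n\eps^{-(d-1)/2} + \eps^{-d}\log R)$ time. The algorithm does not need to know $R$, and it makes no general position assumption. For grid points, it uses no more storage than the bound in~\cite{CS06} for the diameter alone. It yields $(1+\eps)$-approximations of the width, the smallest enclosing ball and cylinder, and the smallest bounding box of any window in every fixed dimension.

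The algorithm has two layers. The inner layer is an insertion-only summary that approximates \emph{all} suffixes of its input, but with an error proportional to the width of the \emph{whole} input (Section~\ref{sec:cover}). One such summary serves all windows whose widths agree within a constant factor. The outer layer is therefore a smooth histogram~\cite{BO07} with constant accuracy, and it needs only $O(\log R)$ summaries (Section~\ref{sec:window}).

The inner layer must fit in $O(\eps^{-(d+1)/2})$ storage although the hull may grow in some directions and stay thin in others. We use Chan's idea~\cite{C06} of dividing the stream into doubling epochs and projecting very old epochs to a lower dimension. Keeping the recent epochs as they are would cost a factor $\log\frac{1}{\eps}$, an overhead that Agarwal and Yu~\cite{AY07} avoided for ordinary kernels in the plane. We show that the summary of an epoch can be recompressed to a size that decays exponentially with its age, in any dimension and with timestamps respected.

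\vspace{5pt}

\noindent {\bf Lower bound.} We prove that $\Omega(\eps^{-(d+1)/2}\log U\log N)$ bits are needed to estimate just one number, be it the width, the diameter, or the radius (Theorem~\ref{thm:lower}). The bound holds for arbitrary randomized algorithms. It matches our upper bound up to a constant factor when $U$ and the stream length are polynomial in $N$. In the same range, it shows that the diameter algorithm in~\cite{CS06} is optimal in every fixed dimension.

\section{Streaming covers}
\label{sec:cover}

In this section, points may be inserted in any order of their timestamps. For a finite set $Z$ and a linear functional $u$, let $\|u\|_Z = \max_{z \in Z}|u(z)|$, or zero if $Z = \emptyset$. We call $S$ a \emph{$(\delta,Z)$-cover} of $X$ if, for every $x \in X$ and every linear functional $u$, there is a point $s \in S$ such that
\[
\text{$s$ is no older than $x$} \qquad\text{and}\qquad u(x-s) \leq \delta\|u\|_Z.
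\]
Errors add up: a $(\delta',Z)$-cover of a $(\delta,Z)$-cover of $X$ is a $(\delta+\delta',Z)$-cover of $X$. Also, a cover remains one if $Z$ is enlarged.

For $\beta \geq 1$, a \emph{$\beta$-frame} is a sequence $F = ((v_1,\phi_1),\ldots,(v_k,\phi_k))$ of vectors and linear functionals such that $\phi_i(v_i) = 1$, $\phi_i(v_l) = 0$ for $l < i$, and $|\phi_i(v_l)| \leq \beta$ for $l > i$. The matrix $(\phi_i(v_l))$ is triangular, so the vectors are linearly independent. We also write $F$ for the set of these vectors. A point $x$ is \emph{$\beta$-bounded} by $F$ if $|\phi_i(x)| \leq \beta$ for all $i$.

\subsection{Algorithm}

\noindent {\bf Tables.} Our basic tool is a timestamped version of the nearest neighbor construction in~\cite{D74,BI75}. Fix a basis $b_1,\ldots,b_m$ of a subspace, and measure Euclidean norms $|\cdot|$ and inner products in its coordinates. A functional $u$ then acts on the subspace as the vector $(u(b_1),\ldots,u(b_m))$. Every point $x$ inserted into a table must lie in the subspace and satisfy $|x| \leq 1$.

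For a \emph{precision} $\gamma \in (0,1]$, let $Y_\gamma$ be the set of points on the boundary of $[-2,2]^m$ whose coordinates are multiples of $1/\lceil\sqrt{d/\gamma}\,\rceil$. Then $|Y_\gamma| = O(\gamma^{-(d-1)/2})$, and for every $\theta > 0$,
\begin{equation}
\bigl|\{y \in Y_\gamma : |y_1| \leq \theta\}\bigr| = O\bigl((\theta+\sqrt{\gamma})\,\gamma^{-(d-1)/2}\bigr).
\label{eq:slab}
\end{equation}
Indeed, if $\theta < 2$, this set avoids the two facets $y_1 = \pm 2$, and $y_1$ takes $O(1+\theta/\sqrt{\gamma})$ values on each of the other facets.

A \emph{table} with \emph{probes} $Y \subseteq Y_\gamma$ has a slot for each $y \in Y$ and each of the $O(1/\gamma)$ possible values $i$ of $\lfloor |x-y|^2/\gamma\rfloor$. The slot keeps the newest inserted point $x$ that attains the value $i$. An insertion takes $O(|Y|)$ time. If $m = 0$, the table simply keeps the newest point.

\vspace{5pt}

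\noindent {\bf Shrinking a thin set.} The procedure {\sc Shrink} in Algorithm~\ref{alg:shrink} compresses a set $X$ that is thin compared with a vector $v$. A functional that is large on $v$ tolerates a large error, so a coarse table suffices for it. The remaining functionals need a fine table, but only with probes in a narrow slab.

\begin{algorithm}[h]
\caption{{\sc Shrink}}
\label{alg:shrink}
{\bf Input:} A set $X$, a vector $v$, a functional $\phi$, and $\eta,\delta \in (0,1]$ such that $\phi(v) = 1$ and $|\phi(x)| \leq \eta$ for all $x \in X$.

{\bf Output:} A subset of $X$ that is a $(\delta,X\cup\{v\})$-cover of $X$.
\begin{algorithmic}[1]
\Function{Shrink}{$X,v,\phi,\eta,\delta$}
\State $z_2,\ldots,z_m \gets$ the basis given by Lemma~\ref{lem:frame}(ii) for $\{x-\phi(x)v : x \in X\}$
\State $b_1 \gets 2\sqrt{\eta}\,v$; \ $b_i \gets 2^{d+1}z_i$ for $2 \leq i \leq m$ \Comment{basis of both tables}
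\State $\gamma \gets \delta/(d\,2^{d+2})$; \ $\gamma' \gets \min\{1,\gamma\eta^{-1/4}\}$
\State insert $X$ into a \emph{fine} table with precision $\gamma$ and probes $\{y \in Y_\gamma : |y_1| \leq 4d\eta^{1/4}\}$
\State insert $X$ into a \emph{coarse} table with precision $\gamma'$ and probes $Y_{\gamma'}$
\State \Return the points kept by the two tables
\EndFunction
\end{algorithmic}
\end{algorithm}

\noindent {\bf The recursive structure.} Fix $\delta \in (0,1)$, and let $\ell = \lceil\log_2\frac{1}{\delta}\rceil+1$. We define a structure $\mathcal{D}(V,F)$ for a linear subspace $V$ and a frame $F$ of vectors in $V$. Its \emph{depth} is $g = \dim V - |F|$. Let $\beta_g = 2^{d-g+1}$. The structure has the following precondition.
\begin{quote}
$(*)$ \ $F$ is a $\beta_g$-frame, and every inserted point lies in $V$ and is $\beta_g$-bounded by $F$.
\end{quote}
The top-level structure is $\mathcal{D}(\real^d,\emptyset)$, for which $(*)$ is vacuous.

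If $g = 0$, let $c = (1+\beta_0)^d$. The structure is a table with basis $\{cv : v \in F\}$, precision $\gamma = \delta/(cd)$, and probes $Y_\gamma$. Its \emph{output} is the set of points kept.

If $g \geq 1$, fix a basis $f_1,\ldots,f_g$ of the functionals on $V$ that vanish on $F$, and let $\rho(x) = \max_j|f_j(x)|$. The structure consists of the following parts.
\begin{itemize}
\item A \emph{pivot} $(v,\phi)$, initially absent. It is replaced when a point $x$ with $\rho(x) > 2\rho(v)$ arrives.
\item An \emph{active} structure $A = \mathcal{D}(V,F\circ(v,\phi))$ for the points inserted under the current pivot. Here $\circ$ appends a pair to a frame.
\item \emph{Blocks} $B_1,\ldots,B_{\ell-1}$, initially empty. The block $B_a$ summarizes the points inserted $a$ pivots ago.
\item \emph{Archives} $H_j = \mathcal{D}(V\cap\ker f_j,F)$ for $j \in [g]$, which receive projections of the points inserted still earlier.
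\end{itemize}
A projected point inherits the timestamp of its original and carries a copy of it. The archives lie in fixed hyperplanes of $V$, so they need not be rebuilt when the pivot changes. The \emph{output} of $\mathcal{D}(V,F)$ consists of the output of $A$, the blocks, and the originals of the outputs of the archives. Thus, it is a subset of the inserted points. Algorithm~\ref{alg:insert} inserts a batch of points.

\begin{algorithm}[h]
\caption{{\sc Insert}}
\label{alg:insert}
{\bf Input:} A structure $\mathcal{D}(V,F)$ of depth $g$ and a set $X$. Nothing is done if $X = \emptyset$.
\begin{algorithmic}[1]
\Procedure{Insert}{$\mathcal{D}(V,F),X$}
\If{$g = 0$} insert $X$ into the table and {\bf return}
\EndIf
\State $v' \gets$ a point of $X$ that maximizes $\rho$
\If{there is no pivot and $\rho(v') = 0$} call {\sc Insert}$(H_1,X)$ and {\bf return} \label{line:flat}
\EndIf
\If{there is no pivot or $\rho(v') > 2\rho(v)$}
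  \State $B_0 \gets$ the output of $A$, or $\emptyset$ if there is no pivot
  \State $v \gets v'$; \ choose $j$ with $|f_j(v)| = \rho(v)$; \ $\phi \gets f_j/f_j(v)$
  \State {\sc Insert}$(H_j,\{x-\phi(x)v : x \in B_{\ell-1}\})$ \label{line:archive}
  \For{$a = \ell-1$ down to $1$}
    \State $B_a \gets$ {\sc Shrink}$(B_{a-1},v,\phi,2^{1-a},\delta/a^2)$ \label{line:shrink}
  \EndFor
  \State discard $B_0$; \ $A \gets$ an empty $\mathcal{D}(V,F\circ(v,\phi))$
\EndIf
\State {\sc Insert}$(A,X)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The first lemma is a form of the approximate bounding box construction of Barequet and Har-Peled~\cite{BH01}.

\begin{lemma}
\label{lem:frame}
{\em (i)} If $x = \sum_i\alpha_iv_i$ is $\beta$-bounded by a $\beta$-frame with vectors $v_1,\ldots,v_k$, then $\sum_i|\alpha_i| \leq (1+\beta)^d$.
{\em (ii)} Given a finite set $X$, one can select in $O(|X|)$ time a basis of its span from $X$ such that the coefficients of every $x \in X$ have absolute values summing to at most $2^d$.
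\end{lemma}
\begin{proof}
We have $\phi_i(x) = \alpha_i + \sum_{l>i}\alpha_l\phi_i(v_l)$. Hence, $1+\sum_{l\geq i}|\alpha_l| \leq (1+\beta)\bigl(1+\sum_{l>i}|\alpha_l|\bigr)$, and (i) follows. For (ii), repeat the following step until the selected vectors span $X$. Take a functional $f$ that vanishes on them but not on all of $X$, select a point $v \in X$ that maximizes $|f|$, and pair it with $f/f(v)$. The result is a 1-frame by which all points of $X$ are 1-bounded, so (i) applies.
\end{proof}

\begin{lemma}
\label{lem:table}
Let $x$ be a point inserted into a table with precision $\gamma$, and let $u$ be a unit vector. Let $y^* = x+\lambda u$, $\lambda > 0$, lie on the boundary of $[-2,2]^m$. Let $y \in Y_\gamma$ be obtained by rounding the coordinates of $y^*$ towards zero. If $y$ is a probe, then the table keeps a point $s$ no older than $x$ such that $\ip{x-s}{u} \leq \gamma$.
\end{lemma}
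\begin{proof}
Note that $1 \leq \lambda \leq 3\sqrt{d}$ and $|y^*-y|^2 \leq \gamma$. Let $s$ be the point in the slot of $y$ to which $x$ is mapped. It is no older than $x$, and
\begin{align*}
\gamma \;\geq\; |s-y|^2-|x-y|^2 &= |s-x|^2 + 2\ip{s-x}{y^*-y} + 2\lambda\ip{x-s}{u} \\
&\geq -|y^*-y|^2 + 2\lambda\ip{x-s}{u}.
\end{align*}
Therefore, $\ip{x-s}{u} \leq \gamma/\lambda \leq \gamma$.
\end{proof}

A table with probes $Y_\gamma$ always keeps its newest point, which takes care of functionals that vanish on its subspace. By scaling, it suffices to verify the cover property for unit vectors $u$.

\begin{lemma}
\label{lem:shrink}
{\sc Shrink} returns a $(\delta,X\cup\{v\})$-cover of $X$. Its tables have $O((\eta^{1/4}+\sqrt{\delta})\,\delta^{-(d+1)/2})$ slots. Apart from initializing these slots, it takes $O(|X|\,\delta^{-(d-1)/2})$ time.
\end{lemma}
\begin{proof}
The vectors $z_i$ lie in $\ker\phi$ and $v$ does not, so $b_1,\ldots,b_m$ are independent. In this basis, every $x \in X$ satisfies $|x_1| \leq \sqrt{\eta}/2$ and $\sum_{i\geq2}|x_i| \leq 1/2$. So $|x| \leq 1$ as required.

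Let $Z = X\cup\{v\}$, and let $u$ be a functional whose coordinates $u_i = u(b_i)$ form a unit vector. Since $|u(z_i)| \leq 2\|u\|_Z$, we have
\[
|u_1| \leq 2\sqrt{\eta}\,\|u\|_Z \qquad\text{and}\qquad |u_i| \leq 2^{d+2}\|u\|_Z \ \text{ for all $i$}.
\]
The second inequality gives $1 \leq d\,2^{d+2}\|u\|_Z$, that is, $\gamma \leq \delta\|u\|_Z$.

Take any $x \in X$. Suppose that $|u_1| \leq \eta^{1/4}$. In Lemma~\ref{lem:table}, we then have $|y_1| \leq |y^*_1| \leq \sqrt{\eta}/2+3\sqrt{d}\,\eta^{1/4} \leq 4d\eta^{1/4}$. So $y$ is a probe of the fine table, and the error is at most $\gamma \leq \delta\|u\|_Z$. Suppose that $|u_1| > \eta^{1/4}$. Then $\|u\|_Z \geq \eta^{-1/4}/2$, and the coarse table gives an error of at most $\gamma' \leq 2\gamma\|u\|_Z \leq \delta\|u\|_Z$.

By~\eqref{eq:slab}, the fine table has the stated number of slots. The coarse table has $O(1+\eta^{(d+1)/8}\delta^{-(d+1)/2})$ slots, which is within the same bound. Both have $O(\delta^{-(d-1)/2})$ probes.
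\end{proof}

We turn to the recursive structure.

\begin{lemma}
\label{lem:error}
Suppose that $\mathcal{D}(V,F)$ has depth $g$ and satisfies $(*)$. Then all its substructures satisfy $(*)$, and all its calls of {\sc Shrink} are valid. If $X$ is the set of points inserted so far, the output is a $(c_g\delta,X\cup F)$-cover of $X$, where $c_0 = 1$ and $c_g = 3c_{g-1}+4$.
\end{lemma}
\begin{proof}
We use induction on $g$. If $g = 0$, Lemma~\ref{lem:frame}(i) shows that $|x| \leq 1$ for all inserted points. A functional with a unit coordinate vector satisfies $1 \leq cd\|u\|_F$. By Lemma~\ref{lem:table}, the error is at most $\delta/(cd) \leq \delta\|u\|_F$.

Let $g \geq 1$. A point $x$ inserted under a pivot vector $\bar{v}$ satisfies $\rho(x) \leq 2\rho(\bar{v})$. After $a \geq 0$ further pivot changes, the pivot $(v,\phi)$ satisfies $\rho(v) \geq 2^a\rho(\bar{v})$. Therefore,
\begin{equation}
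|\phi(x)| \leq \rho(x)/\rho(v) \leq 2^{1-a}.
\label{eq:age}
\end{equation}
This validates the calls in line~\ref{line:shrink}. The active structure has depth $g-1$. It satisfies $(*)$ because $\phi$ vanishes on $F$, the inserted point $v$ is $\beta_g$-bounded by $F$, and \eqref{eq:age} holds with $a = 0$. The archives have depth $g-1$ too. In line~\ref{line:archive}, we have $a = \ell$, so $|\phi(x)| \leq \delta$. The projection $x-\phi(x)v$ lies in $\ker f_j$, and it is $\beta_{g-1}$-bounded by $F$ as $\beta_{g-1} = 2\beta_g$. The points in line~\ref{line:flat} already lie in $\ker f_1$, and we regard them as their own projections. So the archives satisfy $(*)$.

Let $Z = X\cup F$, which contains all pivot vectors. We measure all errors relative to $Z$. By induction, each active structure, past or present, covers its points with error $c_{g-1}\delta$. The later calls of {\sc Shrink} on its output add at most $\sum_a\delta/a^2 < 2\delta$ by Lemma~\ref{lem:shrink}. Hence, $X$ is covered with error $(c_{g-1}+2)\delta$ by the output of $A$, the blocks, and the set of all points whose projections have been archived.

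If $x'$ is the archived projection of $x$, then $|u(x-x')| \leq \delta\|u\|_Z$ and $|u(x')| \leq 2\|u\|_Z$ for all $u$. By induction and the second inequality, the archive outputs a projection $s'$ no older than $x'$ such that $u(x'-s') \leq 2c_{g-1}\delta\|u\|_Z$. Its original $s$ satisfies $u(x-s) \leq (2c_{g-1}+2)\delta\|u\|_Z$ by the first inequality. The total error is $(3c_{g-1}+4)\delta$.
\end{proof}

We state the result in a form that does not depend on the origin. A subset $S \subseteq X$ is a \emph{$\delta$-cover} of $X$ if, for every $x \in X$ and $u \in \real^d$, some $s \in S$ no older than $x$ satisfies $\ip{x-s}{u} \leq \delta\,w(X,u)$.

\begin{theorem}
\label{thm:cover}
Let $\delta \in (0,1)$, $M = \lceil\delta^{-(d+1)/2}\rceil$, and $\tau = \delta^{-(d-1)/2}$. There is a deterministic structure of size $O(M)$ that maintains a $\delta$-cover of the points inserted into it. Inserting a batch $X$ takes $O((|X|+M)\tau)$ time and $O(|X|+M)$ working storage.
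\end{theorem}
\begin{proof}
Place the origin at a point of the first batch, so that $\|u\|_Z \leq w(Z,u)$ for the set $Z$ of inserted points. Run $\mathcal{D}(\real^d,\emptyset)$ with $\delta/c_d$ in place of $\delta$. The output is a $\delta$-cover by Lemma~\ref{lem:error}. The substitution affects only constant factors, so we ignore it below.

The recursion has depth $d$ and branches at most $d+1$ ways, so only $O(1)$ substructures exist at any time. Each table at depth zero has $O(M)$ slots. For $1 \leq a < \ell$, we have $2^{1-a} > \delta$ and thus $\sqrt{\delta} \leq 2^{(1-a)/4}$. By Lemma~\ref{lem:shrink}, the size of $B_a$ and the number of slots used to compute it are
\[
O\bigl(2^{-a/4}(a^2/\delta)^{(d+1)/2}\bigr) = O\bigl(a^{d+1}2^{-a/4}M\bigr).
\]
These bounds sum to $O(M)$. Computing $B_a$ from $B_{a-1}$ takes $O(a^{2d}2^{-a/4}M\tau)$ time, which sums to $O(M\tau)$. A call of {\sc Insert} changes its pivot at most once. It makes at most two recursive calls, one on $X$ and one on $O(M)$ points. The bounds follow by induction on the depth.
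\end{proof}

\section{Streaming algorithm for sliding windows}
\label{sec:window}

\subsection{Algorithm}

Let $C_1 = d!\,2^{d(d+3)}$, $C = 4dC_1$, and $\delta = \eps/(4C)$. Let $M$ and $\tau$ be as in Theorem~\ref{thm:cover}. We identify a simplex with its vertex set. The volume $\vol(\cdot)$ of a polytope is taken in its affine hull, and a single point has volume 1.

Arriving points are collected in a buffer. The buffer is flushed when it holds $qM$ points, where $q$ is the largest number of runs that have existed simultaneously so far ($q=1$ initially). A \emph{run} consists of a \emph{start} $s$ and an instance of the structure in Theorem~\ref{thm:cover}. It summarizes $P[s,n_0]$, where $n_0$ is the time of the last flush ($n_0 = 0$ initially). The maintained set $Q$ is the union of the buffer and the outputs of all runs.

The procedure {\sc Flush} in Algorithm~\ref{alg:flush} has three phases. First, it scans the buffer backwards and marks the places where a simplex spanned by the scanned points can be enlarged substantially. Second, it creates runs at these places and updates the old runs. Third, it groups runs whose hulls have similar volumes, and keeps at most two from each group. Runs are never merged, so this last phase adds no error to any run.

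\begin{algorithm}[h]
\caption{{\sc Flush}}
\label{alg:flush}
{\bf Input:} The runs for $P[1,n_0]$ and the buffer $P[n_0+1,n]$.

{\bf Output:} The runs for $P[1,n]$.
\begin{algorithmic}[1]
\Procedure{Flush}{}
\State $\sigma \gets \{p_n\}$; \ $I \gets \{n_0+1,n\}$
\For{$t = n-1$ down to $n_0+1$}
  \If{$p_t \notin \aff(\sigma)$}
    \State add $p_t$ to $\sigma$; \ $I \gets I\cup\{t,t+1\}$
  \ElsIf{a barycentric coordinate of $p_t$ in $\sigma$ has absolute value greater than 2}
    \State replace the corresponding vertex of $\sigma$ by $p_t$; \ $I \gets I\cup\{t,t+1\}$
  \EndIf
\EndFor
\State $D \gets$ an empty structure of Theorem~\ref{thm:cover}; \ $e \gets n$
\For{$s \in I$ in decreasing order}
  \State insert $P[s,e]$ into $D$; \ $e \gets s-1$; \ create a run with start $s$ and a copy of $D$
\EndFor
\State insert the output of $D$ into every run with start at most $n_0$
\For{each run, in decreasing order of its start $s$}
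  \State take a point $o$ of its output $S$, and apply Lemma~\ref{lem:frame}(ii) to $S$ with $o$ as the origin
  \State $\sigma_s \gets$ the simplex formed by $o$ and the selected points
  \If{there is a current leader $s'$, $\dim\sigma_s = \dim\sigma_{s'}$, and $\vol(\sigma_s) \leq 2\vol(\sigma_{s'})$}
    \State add the run to the group of $s'$
  \Else
    \State open a new group with this run, and make $s$ the current leader
  \EndIf
\EndFor
\State in each group, delete all runs except those with the smallest and the largest start
\State empty the buffer; \ $n_0 \gets n$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

For nonempty sets $X \subseteq X'$, we say that $X'$ is \emph{$c$-close} to $X$ if $w(X',u) \leq c\,w(X,u)$ for all $u$. We will repeatedly use the fact that replacing a vertex of a simplex by a point in its affine hull multiplies the volume by the absolute value of the corresponding barycentric coordinate.

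\begin{lemma}
\label{lem:close}
Let $c \geq 1$. {\em (i)} If $X'$ is $c$-close to $X$, then $X'\cup Y$ is $c$-close to $X\cup Y$ for every finite $Y$. {\em (ii)} Let $\sigma \subseteq X' \subset \aff(\sigma)$ for a simplex $\sigma$. If all barycentric coordinates of the points of $X'$ lie in $[-c,c]$, then $X'$ is $2dc$-close to $\sigma$.
\end{lemma}
\begin{proof}
Adding $Y$ to both sets cannot increase the difference between their maxima of $\ip{\cdot}{u}$, and the same is true for $-u$. Thus,
\[
w(X'\cup Y,u)-w(X\cup Y,u) \leq w(X',u)-w(X,u) \leq (c-1)\,w(X\cup Y,u),
\]
which proves (i). For (ii), let $v_0,v_1,\ldots$ be the vertices of $\sigma$. Every $x \in X'$ satisfies $x-v_0 = \sum_{i\geq1}\lambda_i(v_i-v_0)$ with $|\lambda_i| \leq c$. So $|\ip{x-v_0}{u}| \leq dc\,w(\sigma,u)$.
\end{proof}

\begin{lemma}
\label{lem:run}
After the second phase of a flush at time $n$, the output of every run with start $s$ is a $2\delta$-cover of $P[s,n]$. Moreover, $\aff(\sigma_s) = \aff(P[s,n])$ and $\vol(\sigma_s) \leq \vol(\conv(P[s,n])) \leq C_1\vol(\sigma_s)$.
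\end{lemma}
\begin{proof}
The run has received a suffix of one buffer and a $\delta$-cover of every later buffer. These points form a $\delta$-cover of $P[s,n]$, and the output $S$ is a $\delta$-cover of them. This proves the first claim.

It follows that $w(S,u) \geq (1-4\delta)\,w(P[s,n],u) \geq \frac12w(P[s,n],u)$. Lemma~\ref{lem:frame}(ii) gives $w(S,u) \leq 2^{d+1}w(\sigma_s,u)$. So $P[s,n]$ is $2^{d+2}$-close to $\sigma_s$. Taking $u$ orthogonal to $\sigma_s$ shows that the affine hulls coincide. If $\dim\sigma_s \geq 1$, each barycentric coordinate is an affine function whose values on the vertices of $\sigma_s$ are 0 and 1. Its values on $P[s,n]$ therefore lie in $[-2^{d+2},2^{d+2}]$. Hence, $P[s,n]$ lies in a parallelepiped of volume at most $C_1\vol(\sigma_s)$.
\end{proof}

The next lemma says that every suffix is represented by a run of comparable shape.

\begin{lemma}
\label{lem:invariant}
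After a flush at time $n$, both $1$ and $n$ are starts. For any two consecutive starts $s < s'$, either $s' = s+1$ or $P[s,n]$ is $C$-close to $P[s',n]$.
\end{lemma}
\begin{proof}
We use induction on the number of flushes, and first consider the starts before the deletions. Pairs of old starts retain the property by Lemma~\ref{lem:close}(i). The last old start $n_0$ and the first new start $n_0+1$ are adjacent. Let $s < s'$ be consecutive in $I$ with $s' > s+1$. No $t \in [s,s'-1]$ changed $\sigma$, because both $t$ and $t+1$ would then belong to $I$. So the points of $P[s,s'-1]$ have barycentric coordinates in $[-2,2]$ in a single simplex $\sigma \subseteq P[s',n]$. By Lemma~\ref{lem:close}(ii), $\sigma\cup P[s,s'-1]$ is $4d$-close to $\sigma$. By Lemma~\ref{lem:close}(i), $P[s,n]$ is $4d$-close to $P[s',n]$.

The deletions preserve the smallest and the largest start. If they make $s < s'$ consecutive, then $s'$ is the leader of the group of $s$. By Lemma~\ref{lem:run}, $P[s,n] \subset \aff(\sigma_{s'})$ and $\vol(\conv(P[s,n])) \leq C_1\vol(\sigma_s) \leq 2C_1\vol(\sigma_{s'})$. Replacing a vertex of $\sigma_{s'}$ by a point of $P[s,n]$ gives a simplex inside $\conv(P[s,n])$. Thus, all barycentric coordinates of these points in $\sigma_{s'}$ lie in $[-2C_1,2C_1]$. By Lemma~\ref{lem:close}(ii), $P[s,n]$ is $C$-close to $\sigma_{s'}$, and hence to $P[s',n]$.
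\end{proof}

\begin{lemma}
\label{lem:count}
There are $O(\log R)$ runs at all times.
\end{lemma}
\begin{proof}
The dimension of $\sigma_s$ does not decrease as $s$ decreases. Among leaders of one dimension, the volume of $\sigma_s$ more than doubles from one leader to the next. By Lemma~\ref{lem:run}, these volumes are within a factor $C_1R$ of each other. So $O(\log R)$ runs survive a flush.

It remains to bound $|I|$. During the backward scan, $\aff(\sigma) = \aff(P[t,n])$. Consider the ratio $\psi = \vol(\conv(P[t,n]))/\vol(\sigma)$. It is initially 1 and never less than 1. When the dimension increases, both bodies become pyramids of the same height over the previous ones, so $\psi$ does not change. While the dimension stays the same, the numerator grows by a factor at most $R$ in total. Every vertex replacement more than doubles the denominator. Hence, there are at most $d\log_2R$ replacements, and $|I| = O(\log R)$.
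\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $p_1,p_2,\ldots$ be a stream in $\real^d$ with volume ratio $R$. For every $\eps \in (0,1)$, a deterministic algorithm maintains at every time $n$ a set $Q \subseteq P[1,n]$ such that $Q\cap P[t,n]$ is an $\eps$-kernel of $P[t,n]$ for all $t \leq n$. It uses $O(\eps^{-(d+1)/2}\log R)$ working storage and processes the first $n$ points in $O(n\eps^{-(d-1)/2}+\eps^{-d}\log R)$ time.
\end{theorem}
\begin{proof}
If $t > n_0$, then $P[t,n]$ lies in the buffer. Otherwise, let $s$ be the largest start that is at most $t$. If $s < t$, the next start $s'$ satisfies $s < t < s'$, so $P[s,n_0]$ is $C$-close to $P[s',n_0]$ by Lemma~\ref{lem:invariant}. Whether $s < t$ or $s = t$, we obtain $w(P[s,n_0],u) \leq C\,w(P[t,n],u)$ for all $u$.

Let $p$ maximize $\ip{\cdot}{u}$ over $P[t,n]$. If $p$ is in the buffer, then $p \in Q$. If not, by Lemma~\ref{lem:run}, the run with start $s$ outputs a point $p'$ no older than $p$ such that
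\[
\ip{p-p'}{u} \leq 2\delta\,w(P[s,n_0],u) \leq \tfrac{\eps}{2}\,w(P[t,n],u).
\]
Since $p'$ is no older than $p$, it belongs to $Q\cap P[t,n]$. Repeating the argument for $-u$ proves that $Q\cap P[t,n]$ is an $\eps$-kernel.

By Lemma~\ref{lem:count}, $q = O(\log R)$. So the buffer and the runs use $O(M\log R)$ storage. By Theorem~\ref{thm:cover}, flushing a buffer $X$ takes $O((|X|+qM)\tau)$ time, where $q$ has its value after the flush. The quantity $qM$ is the size of the next buffer. The total time is therefore $O((n+M\log R)\tau)$.
\end{proof}

Agarwal et al.~\cite{AHV04} showed that each measure $\mu$ listed below satisfies $(1-O(\eps))\mu(X) \leq \mu(Q) \leq \mu(X)$ whenever $Q$ is an $\eps$-kernel of $X$. This gives the following consequence.

\begin{corollary}
\label{cor:measures}
With $O(\eps^{-(d+1)/2}\log R)$ working storage, one can approximate the following measures within a factor $1+\eps$, for any window specified at query time: the width, the diameter, the radius, the radius of the smallest enclosing cylinder, and the volume of the smallest bounding box.
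\end{corollary}

For streams in $[U]^d$, the storage can also be counted in bits. Take $1/\eps$ to be an integer, and round $\eta$ up to a power of 16 in {\sc Shrink}. Compare volumes by their squares. All arithmetic is then rational. Tables and blocks keep their input points unchanged, and a point is projected at most once at each of the $d$ depths. So every stored vector or functional is obtained from $O(1)$ input points and parameters by $O(1)$ arithmetic operations. Each unit of storage thus takes $O(\log(nU/\eps))$ bits. If $n$, $U$, and $1/\eps$ are polynomial in the window length $N$, the total is $O(\eps^{-(d+1)/2}\log U\log N)$ bits.

\section{Lower bound}
\label{sec:lower}

\subsection{Construction}

As in the one-dimensional bound of~\cite{FKZ05}, we encode information in the arrival times of points whose scales decrease geometrically. We use many directions at each scale, and single out one direction afterwards by appending a few points.

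Assume that $\eps$ is smaller than a suitable constant and that $U \geq \eps^{-3}$. Let $\gamma = 100\eps$. Take a maximal set of unit vectors with pairwise distances at least $\sqrt{2\gamma}$. It has $\Theta(\eps^{-(d-1)/2})$ elements, and their pairwise inner products are at most $1-\gamma$. Take all radii of the form $(1-\gamma)^iU/(10d)$, $i \geq 0$, that are at least $\sqrt{U}$. There are $\Theta(\eps^{-1}\log U)$ of them. List all products of a radius and a unit vector as $x_1,\ldots,x_K$ in non-increasing order of norm. Then
\[
K = \Theta(\eps^{-(d+1)/2}\log U).
\]
If $x_k = ru$ for a radius $r$ and a unit vector $u$, then the origin and $x_{k+1},\ldots,x_K$ all lie in
\[
T_k = \{y \in \real^d : |y| \leq r,\ \ip{y}{u} \leq (1-\gamma)r\}.
\]

Let $\mu$ be the width, the diameter, or the radius, and let $a$ be $2$, $3$, or $3/2$, respectively. We define a \emph{test set} $G_k$. For the width, $G_k = \{r(-u\pm2\sqrt{d}\,e_i) : i \in [d-1]\}$, where $e_1,\ldots,e_{d-1}$ is an orthonormal basis of $u^\perp$. For the other two measures, $G_k = \{-2ru\}$. All points defined so far have norm at most $U/4$. Before a point is fed to an algorithm, we round it to the nearest integer point and add $\lceil U/2\rceil$ to each coordinate. The result lies in $[U]^d$.

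\subsection{Analysis}

\begin{lemma}
\label{lem:test}
Let $x_k = ru$. For every finite $Y \subset T_k$, we have $\mu(Y\cup G_k\cup\{x_k\}) \geq ar$ and $\mu(Y\cup G_k) \leq (a-\gamma/8)r$.
\end{lemma}
\begin{proof}
Scale so that $r = 1$. Consider the width. We have $w(Y\cup G_k,u) \leq 2-\gamma$. Up to sign, any unit vector can be written as $\alpha u+e$ with $\alpha \geq 0$ and $e \perp u$. Some $e_i$ satisfies $|\ip{e_i}{e}| \geq |e|/\sqrt{d}$. So some $z \in G_k$ satisfies $\ip{x_k-z}{\alpha u+e} \geq 2\alpha+2|e| \geq 2$. Hence, the width of $G_k\cup\{x_k\}$ is at least 2.

Consider the diameter and the radius. The lower bounds hold because $x_k$ is at distance 3 from $-2u$. Let $\kappa = 1/2+\gamma/8$. The point $-\kappa u$ is at distance $3/2-\gamma/8$ from $-2u$. Every $y \in T_k$ satisfies
\[
|y+\kappa u|^2 \leq (1+\kappa)^2-2\kappa\gamma \leq (3/2+\gamma/8)^2-\gamma \leq (3/2-\gamma/8)^2.
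\]
So $Y\cup G_k$ lies in a ball of radius $3/2-\gamma/8$, which gives both upper bounds.
\end{proof}

The proof of the theorem uses the standard augmented indexing argument~\cite{MNSW98}.

\begin{theorem}
\label{thm:lower}
Let $\eps$ be sufficiently small, $U \geq \eps^{-3}$, and $N \geq K^2$, where $K = \Theta(\eps^{-(d+1)/2}\log U)$ is as above. Let $\mu$ be the width, the diameter, or the radius. Suppose that, for every stream in $[U]^d$ of length between $N$ and $2N$, a randomized one-pass algorithm estimates $\mu$ of the last $N$ points within a factor $1\pm\eps$ with probability at least $2/3$. Then it uses $\Omega(\eps^{-(d+1)/2}\log U\log N)$ bits of storage.
\end{theorem}
\begin{proof}
Let $L = 2^b$ be the largest power of two such that $KL \leq N/2$. Since $N \geq K^2$, we have $b = \Omega(\log N)$. Choose $z_1,\ldots,z_K$ independently and uniformly from $\{0,\ldots,L-1\}$. Form a stream of length $KL$ that has $x_k$ at position $(k-1)L+z_k+1$ for each $k$, and the origin at all other positions. Let $\Sigma$ be the memory of the algorithm after reading this stream, and let $\omega$ be its random string.

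Given $\Sigma$, $\omega$, an index $k$, and a value $z \in \{0,\ldots,L-1\}$, we can test whether $z_k \geq z$. Append $G_k$, followed by copies of the origin, until the stream has length $(k-1)L+z+N$. There is room for $G_k$ because at least $N/2$ points are appended. The window now begins at position $(k-1)L+z+1$. It contains $G_k$, it contains $x_k$ if and only if $z_k \geq z$, and all its other points lie in $T_k$.

Let $r = |x_k| \geq \eps^{-3/2}$. Rounding changes $\mu$ by at most $\sqrt{d} \leq \eps r$. By Lemma~\ref{lem:test}, a correct estimate is at least $(1-\eps)(a-\eps)r \geq (a-4\eps)r$ if $z_k \geq z$. Otherwise, it is at most $(1+\eps)(a-11\eps)r \leq (a-8\eps)r$. So the test succeeds with probability at least $2/3$.

List the $Kb$ bits of $z_1,\ldots,z_K$, with the most significant bit of each number first. Given the preceding bits, any bit of $z_k$ is determined by one test: let $z$ consist of the higher bits of $z_k$, followed by a one and then zeros. By Fano's inequality, the entropy of each bit given $\Sigma$, $\omega$, and the preceding bits is at most the binary entropy of $1/3$, which is less than $0.92$. The chain rule gives
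\[
H(\Sigma) \geq H(z_1,\ldots,z_K\mid\omega)-H(z_1,\ldots,z_K\mid\Sigma,\omega) \geq 0.08\,Kb.
\]
Thus, the memory has $\Omega(K\log N)$ bits.
\end{proof}

\section{Conclusion}

For points in $[U]^d$ and in the parameter range described above, $\eps$-kernels of sliding windows take $\Theta(\eps^{-(d+1)/2}\log U)$ words. Neither randomization nor settling for the width, the diameter, or the radius alone reduces this bound. Two questions remain. Our runs rely on points expiring in their order of arrival. Does the same storage suffice when every point arrives with an arbitrary expiration time? What is the optimal storage when a given number of outliers may be discarded from each window?

\begin{thebibliography}{99}

\bibitem{AHV04} P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan. Approximating extent measures of points. \emph{Journal of the ACM}, 51(4), 2004.

\bibitem{AY07} P.~K. Agarwal and H.~Yu. A space-optimal data-stream algorithm for coresets in the plane. In \emph{Proc.\ SoCG}, 2007.

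\bibitem{AN12} A.~Andoni and H.~L. Nguyen. Width of points in the streaming model. In \emph{Proc.\ SODA}, 2012.

\bibitem{BH01} G.~Barequet and S.~Har-Peled. Efficiently approximating the minimum-volume bounding box of a point set in three dimensions. \emph{Journal of Algorithms}, 38(1), 2001.

\bibitem{BDM20} V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay, D.~P. Woodruff, and S.~Zhou. Near optimal linear algebra in the online and sliding window models. In \emph{Proc.\ FOCS}, 2020.

\bibitem{BO07} V.~Braverman and R.~Ostrovsky. Smooth histograms for sliding windows. In \emph{Proc.\ FOCS}, 2007.

\bibitem{BI75} E.~M. Bronshteyn and L.~D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Mathematical Journal}, 16, 1975.

\bibitem{C06} T.~M. Chan. Faster core-set constructions and data-stream algorithms in fixed dimensions. \emph{Computational Geometry}, 35, 2006.

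\bibitem{C16} T.~M. Chan. Dynamic streaming algorithms for $\eps$-kernels. In \emph{Proc.\ SoCG}, 2016.

\bibitem{CS06} T.~M. Chan and B.~S. Sadjad. Geometric optimization problems over sliding windows. \emph{International Journal of Computational Geometry and Applications}, 16, 2006.

\bibitem{DGIM02} M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM Journal on Computing}, 31(6), 2002.

\bibitem{D74} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{Journal of Approximation Theory}, 10(3), 1974.

\bibitem{FKZ05} J.~Feigenbaum, S.~Kannan, and J.~Zhang. Computing diameter in the streaming and sliding-window models. \emph{Algorithmica}, 41(1), 2005.

\bibitem{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{Journal of Computer and System Sciences}, 57(1), 1998.

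\bibitem{WZZ23} D.~P. Woodruff, P.~Zhong, and S.~Zhou. Near-optimal $k$-clustering in the sliding window model. In \emph{Proc.\ NeurIPS}, 2023.

\bibitem{Z11} H.~Zarrabi-Zadeh. An almost space-optimal streaming algorithm for coresets in fixed dimensions. \emph{Algorithmica}, 60(1), 2011.

\end{thebibliography}

\end{document}
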